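\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}


\begin{document}

\title{Completing the square in the anisotropic interior transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lakshtanov and Vainberg on the solvability of the anisotropic interior transmission problem and the discreteness of its eigenvalues. The coefficients may be complex, and the theory of elliptic or parameter-elliptic boundary problems is not used. Completing the square diagonalizes the bilinear form of the problem and gives an a priori estimate. Solvability then follows from the symmetry of the form. The same estimate gives the Fredholm property and the discreteness for generic refraction indices.
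\end{abstract}

\section{Introduction}

The interior transmission problem couples two elliptic equations in a bounded domain $\cO$ through their Cauchy data. It arose in inverse scattering, in the work of Kirsch \cite{K} and of Colton and Monk \cite{CM}, and a basic question is whether its eigenvalues form a discrete set. For an anisotropic medium with matrix $A$ and refraction index $n$, the early answers required conditions on $A-I$ and $n-1$ throughout $\cO$ (references can be found in \cite{LV}). Bonnet-Ben Dhia, Chesnel and Haddar \cite{BCH} showed that sign conditions near $\partial\cO$ suffice. Lakshtanov and Vainberg \cite{LV} replaced these by two algebraic non-degeneracy conditions, which allow complex $A$ and $n$. They checked that the problem is then parameter-elliptic and applied the general theory of Agranovich and Vishik \cite{AV}. The closest direct proof known to us is that of H.-M.~Nguyen and Q.-H.~Nguyen \cite{NN1,NN2}. It treats real positive coefficients, with less regularity than we assume, by solving model problems with the Fourier transform, estimating the solutions, and transferring them to $\cO$.

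This paper gives a self-contained proof of the main result of \cite{LV} in its full generality (Theorem \ref{main}). Two observations make the proof short. First, after freezing the coefficients and separating the tangential variables, the bilinear form of the problem is a sum of three products of independent quantities; see (\ref{diag}). So one can write down a test function that turns it into a sum of three squares. Second, the form is symmetric even for complex coefficients, provided that the test function is not conjugated. Hence uniqueness implies existence. We never have to solve the transmission problem in a half-space, build a parametrix, or introduce parameter-dependent norms on the boundary. One estimate covers both large $k$ and $k=0$, so we also recover the other two theorems of \cite{LV}. The index turns out to be zero for complex $A$ as well as for real $A$.

The ingredients have well-known origins. The variational setting and the use of a modified test function follow the $T$-coercivity method of \cite{BCH}; see also \cite{K2} for an inf-sup argument in the isotropic case. Completing the square up to a total derivative is Legendre's device from the calculus of variations. The use of half-integer frequencies is borrowed from H\"ahner \cite{H}. Freezing of coefficients and Nirenberg's difference quotients \cite{N} are classical, and we carry out both steps below. Our contribution is to combine these devices through (\ref{diag}). Besides basic functional analysis, we take for granted the compactness of $H^1(\cO)\subset L^2(\cO)$ and the trace theorem: on a bounded $C^2$ domain, the map $w\mapsto(w,\partial_\nu w)|_{\partial\cO}$ from $H^2$ to $H^{3/2}\times H^{1/2}$ is bounded and onto, and so has a bounded right inverse \cite[Theorem 1.5.1.2]{G}.

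\section{Main results}

Let $\cO\subset\R^d$, $d\ge2$, be a bounded domain of class $C^2$ with outward normal $\nu$. Let the matrix $A=A^t$ be Lipschitz and the function $n$ continuous on $\overline\cO$, both complex valued. A dot denotes the bilinear product in $\C^d$. The interior transmission problem is given by the operator
\begin{gather*}
L_k:H^2(\cO)^2\to L^2(\cO)^2\times H^{3/2}(\partial\cO)\times H^{1/2}(\partial\cO),\\
L_k(u,v)=\big(\Delta u+k^2u,\ \dv(A\nabla v)+k^2nv,\ u-v,\ \nu\cdot\nabla u-\nu\cdot A\nabla v\big),
\end{gather*}
where the last two entries are taken on $\partial\cO$. We call $k\in\C$ a \emph{transmission eigenvalue} if $\ker L_k\ne0$. A set is \emph{discrete} if it has no limit point in $\C$.

At each $x^0\in\overline\cO$ fix an orthonormal basis, with last vector $-\nu(x^0)$ if $x^0\in\partial\cO$. Let $a_{ij}$ be the entries of $A(x^0)$ in this basis. For $\tau\in\R^{d-1}$ put
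\[
a=a_{dd},\qquad b=\sum_{j<d}a_{jd}\tau_j,\qquad c=\sum_{i,j<d}a_{ij}\tau_i\tau_j-k^2n(x^0),
\]
\[
D(x^0,\tau)=a\sum_{i,j<d}a_{ij}\tau_i\tau_j-b^2 .
\]
For $d=2$ we have $D=\tau^2\det A(x^0)$, and for $d=3$ it is the quantity $\det B$ of \cite{LV}. Up to sign, the symbols of the two equations at the point $(\tau,\xi)$ are
\begin{equation}\label{sym}
\xi^2+|\tau|^2-k^2\qquad\text{and}\qquad a\xi^2+2b\xi+c .
\end{equation}
Suppose that each of these polynomials in $\xi$ has one root above and one root below the real axis. Write the roots as $\pm i\mu$ and as $i\alpha,-i\beta$, respectively, so that $\mu,\alpha,\beta$ have positive real parts. Put $\Lambda=a(\alpha+\beta)/2$. Vieta's formulas give
\begin{equation}\label{viet}
a\alpha=\Lambda+ib,\quad a\beta=\Lambda-ib,\quad a\alpha\beta=c,\quad \Lambda^2=D-an(x^0)k^2 .
\end{equation}

Let $\Gamma\subset\C$ be either $\{0\}$ or a closed ray starting at $0$.

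\begin{assumption}\label{ass}
For all $(\tau,k)\in\R^{d-1}\times\Gamma$ other than $(0,0)$:

(i) at every $x^0\in\overline\cO$, each polynomial in (\ref{sym}) has one root above and one root below the real axis;

(ii) at every $x^0\in\partial\cO$, we have $\Lambda\neq\mu$.
\end{assumption}

As in \cite{LV}, call $A$ \emph{elliptic} if, for all $x\in\overline\cO$ and all linearly independent $\sigma,e\in\R^d$, the polynomial $(\sigma+\xi e)\cdot A(x)(\sigma+\xi e)$ has one root on each side of the real axis. For $d\ge3$ this is equivalent to $\sigma\cdot A(x)\sigma\neq0$ for real $\sigma\ne0$. The hypotheses of the next statement are those under which \cite{LV} proves the Fredholm property.

\begin{proposition}\label{sl}
Let $A$ be elliptic. Suppose that at each $x^0\in\partial\cO$ either $D(x^0,\tau)\ne1$ for all unit $\tau$, or $\re a<0$. Then Assumption \ref{ass} holds with $\Gamma=\{0\}$.
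\end{proposition}

\textbf{Proof.} Part (i) is ellipticity. By homogeneity it suffices to check (ii) for $|\tau|=1$, where $\mu=1$. If $\Lambda=1$, then $D=1$ by (\ref{viet}), and $\re(1/a)=\re(\alpha+\beta)/2>0$. So both alternatives fail. \qed

\medskip
We now pass to the weak formulation. Let $X$ be the space of pairs $U=(u,v)\in H^1(\cO)^2$ with $u=v$ on $\partial\cO$. For $U=(u,v)$ and $V=(\varphi,\psi)$ in $X$ put
\[
E_k(U,V)=\int_\cO(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx-\int_\cO(A\nabla v\cdot\nabla\psi-k^2nv\psi)\,dx .
\]
This form is bilinear and symmetric. It defines an operator $T_k:X\to X'$ by $T_kU=E_k(U,\cdot)$. We write $\|\cdot\|$ for $L^2$ norms and set
\[
\|U\|_{1,k}^2=\|\nabla U\|^2+(1+|k|^2)\|U\|^2 .
\]
The dual norm on $X'$ is $\|\cdot\|_{-1,k}$, and the index $k$ is dropped when $k=0$. In the next two statements the constants do not depend on $k\in\Gamma$, and $\asymp$ means that each side is at most a constant times the other.

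Fix $x^0\in\overline\cO$. Let $\Pi=(-\pi,\pi)^{d-1}\times(0,\infty)$, with coordinates $y=(y',t)$. Let $E_k^0$ be the form $E_k$ with $\cO,A,n$ replaced by $\Pi,(a_{ij}),n(x^0)$.

\begin{lemma}\label{model}
Let Assumption \ref{ass} hold and $k\in\Gamma$. Let $U\in H^1(\Pi)^2$ vanish near the lateral sides of $\Pi$, and let its components agree at $t=0$. If $x^0\in\cO$, suppose also that $U=0$ at $t=0$. Then there is $V\in H^1(\Pi)^2$, whose components agree at $t=0$, such that
\[
\|V\|_{1,k}\le C\|U\|_{1,k},\qquad E_k^0(U,V)\ge C^{-1}\|U\|_{1,k}^2 .
\]
\end{lemma}

\textbf{Proof.} The functions $e_\tau=(2\pi)^{-(d-1)/2}e^{i\tau\cdot y'}$, $\tau\in(\mathbb Z+\frac12)^{d-1}$, form an orthonormal basis of $L^2((-\pi,\pi)^{d-1})$. Expand $U=\sum U_\tau(t)e_\tau$. The series can be differentiated term by term, since $U$ vanishes near the lateral sides. We look for $V$ in the form $\sum V_\tau(t)e_{-\tau}$. Put
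\[
s^2=|\tau|^2+|k|^2,\qquad |w|_s^2=\int_0^\infty(|w'|^2+s^2|w|^2)\,dt .
\]
Since $s\ge1/2$, Parseval's identity gives $\|U\|_{1,k}^2\asymp\sum|U_\tau|_s^2$, and likewise for $V$.

Fix $\tau$ and write $U_\tau=(u,v)$, $V_\tau=(\varphi,\psi)$, with $u(0)=v(0)$ and $\varphi(0)=\psi(0)$. Then $E_k^0(U,V)=\sum q_\tau$, where
\[
q_\tau=\int_0^\infty(u'\varphi'+\mu^2u\varphi)\,dt-\int_0^\infty\big(av'\psi'+ib(v\psi'-v'\psi)+cv\psi\big)\,dt .
\]
By (\ref{viet}), the second integrand equals $a(v'+\alpha v)(\psi'+\beta\psi)-\Lambda(v\psi)'$. The first one equals $(u'+\mu u)(\varphi'+\mu\varphi)-\mu(u\varphi)'$. Therefore
\begin{equation}\label{diag}
\begin{split}
q_\tau={}&\int_0^\infty(u'+\mu u)(\varphi'+\mu\varphi)\,dt-a\int_0^\infty(v'+\alpha v)(\psi'+\beta\psi)\,dt\\
&+(\mu-\Lambda)\,u(0)\varphi(0).
\end{split}
\end{equation}

The functions $\mu,\alpha,\beta,\Lambda$ of $(\tau,k)$ are continuous and positively homogeneous of degree one. By compactness, $\re\gamma\asymp|\gamma|\asymp s$ for $\gamma=\mu,\alpha,\beta$. Also $|\mu-\Lambda|\asymp s$ if $x^0\in\partial\cO$. For each of these $\gamma$, the map $w\mapsto(w'+\gamma w,\,w(0))$ is a bijection of $H^1(0,\infty)$ onto $L^2(0,\infty)\times\C$, and
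\begin{equation}\label{ode}
|w|_s^2\asymp\|w'+\gamma w\|^2+s|w(0)|^2 .
\end{equation}
Indeed, the solution of $w'+\gamma w=h$ is $w=e^{-\gamma t}w(0)+\int_0^te^{-\gamma(t-r)}h(r)\,dr$. Thus $s\|w\|\le C(s^{1/2}|w(0)|+\|h\|)$ by Young's inequality, and $w'=h-\gamma w$ obeys the same bound. The reverse estimate follows from $|w(0)|^2\le2\|w\|\,\|w'\|$.

We may therefore define $V_\tau$ by
\[
\varphi'+\mu\varphi=\overline{u'+\mu u},\qquad \psi'+\beta\psi=-\frac{\overline{v'+\alpha v}}{a},\qquad \varphi(0)=\psi(0)=\frac{s\,\overline{u(0)}}{\mu-\Lambda}.
\]
If $x^0\in\cO$, then $u(0)=0$ and we take $\varphi(0)=\psi(0)=0$. Now (\ref{diag}) and (\ref{ode}) give
\[
q_\tau=\|u'+\mu u\|^2+\|v'+\alpha v\|^2+s|u(0)|^2\asymp|U_\tau|_s^2,\qquad |V_\tau|_s\le C|U_\tau|_s .
\]
So the series for $V$ converges in $H^1(\Pi)^2$, and summing over $\tau$ gives the lemma. \qed

\begin{proposition}\label{apriori}
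Under Assumption \ref{ass},
\begin{equation}\label{est}
\|U\|_{1,k}\le C\big(\|T_kU\|_{-1,k}+\|U\|\big),\qquad U\in X,\quad k\in\Gamma .
\end{equation}
\end{proposition}

\textbf{Proof.} Near $x^0\in\overline\cO$ choose $C^2$ coordinates $y=(y',t)$ whose Jacobian matrix at $x^0$ is the orthogonal change to the basis fixed above. If $x^0\in\partial\cO$, let $y(x^0)=0$ and let $\cO$ be given locally by $t>0$. Otherwise let $y(x^0)=(0,1)$. Take the chart so small that it maps its part of $\cO$ into $\Pi$, and fix a cutoff $\eta$ supported in it and equal to $1$ near $x^0$. The norms $\|\cdot\|_{1,k}$ in the variables $x$ and $y$ are equivalent, uniformly in $k$.

In the variables $y$, the form $E_k$ has continuous coefficients which agree at $y(x^0)$ with those of $E_k^0$. Hence, for each $\varepsilon>0$, there is a neighborhood $\omega$ of $x^0$, independent of $k$, with the following property. If $U\in X$ is supported in $\omega$ and $V$ is given by Lemma \ref{model}, then $\eta V\in X$ and
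\[
|E_k(U,\eta V)-E^0_k(U,V)|\le\varepsilon\|U\|_{1,k}\|V\|_{1,k}.
\]
Fixing a small $\varepsilon$, we get
\begin{equation}\label{loc}
\|U\|_{1,k}\le C\|T_kU\|_{-1,k}\qquad\text{for $U\in X$ supported in }\omega .
\end{equation}

Cover $\overline\cO$ by finitely many such $\omega$, and let $\chi$ run over a subordinate smooth partition of unity. The form
\begin{align*}
R(U,V)&=E_k(\chi U,V)-E_k(U,\chi V)\\
&=\int_\cO\nabla\chi\cdot(u\nabla\varphi-\varphi\nabla u-vA\nabla\psi+\psi A\nabla v)\,dx
\end{align*}
does not depend on $k$. For every $\delta>0$ it satisfies Ehrling's inequality
\[
|R(U,V)|\le(\delta\|U\|_1+C_\delta\|U\|)\,\|V\|_1 .
\]
Otherwise there would be $U_j,V_j$ of unit $H^1$ norm with $\|U_j\|\to0$ and $|R(U_j,V_j)|\ge\delta$. This is impossible, because then $\nabla U_j\to0$ weakly in $L^2$, while a subsequence of $V_j$ converges in $L^2$. Applying (\ref{loc}) to $\chi U$, we obtain
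\[
\|\chi U\|_{1,k}\le C\big(\|T_kU\|_{-1,k}+\delta\|U\|_{1,k}+C_\delta\|U\|\big),
\]
with $C$ independent of $\delta$. Sum over $\chi$ and take $\delta$ small. \qed

\begin{lemma}\label{reg}
Let Assumption \ref{ass} hold with $\Gamma=\{0\}$. If $U\in X$ and $|E_0(U,V)|\le M\|V\|$ for some $M$ and all $V\in X$, then $U\in H^2(\cO)^2$.
\end{lemma}

\textbf{Proof.} Let $Z$ be a compactly supported $C^1$ vector field on $\R^d$ tangent to $\partial\cO$, and let $\Phi_h$ be its flow. The map $V\mapsto V_h=V\circ\Phi_h$ preserves $X$, and $\|V_h-V\|\le C|h|\,\|V\|_1$. Since $A$ is Lipschitz and the Jacobian matrix of $\Phi_h$ is $I+O(h)$, a change of variables gives
\[
E_0(U_h-U,V)=E_0(U,V_{-h}-V)+O(h)\|U\|_1\|V\|_1=O(h)\|V\|_1 .
\]
By (\ref{est}) with $k=0$, the quotients $(U_h-U)/h$ are bounded in $H^1$. Hence $Z\cdot\nabla U\in H^1$.

In the coordinates $y$ of the previous proof, take for $Z$ a cutoff times $\partial/\partial y_j$, $j<d$. This shows that all second derivatives of $U$, except possibly $\partial_t^2U$, are in $L^2$ near $x^0$. By hypothesis $\Delta u$ and $\dv(A\nabla v)$ are in $L^2$. In the variables $y$ these operators have Lipschitz coefficients, and the coefficients of $\partial_t^2$ do not vanish near $x^0$. So $\partial_t^2U\in L^2$ there too. \qed

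\medskip
The next statement contains Theorem 2.6 of \cite{LV}, by Proposition \ref{sl}.

\begin{theorem}\label{fred}
Let Assumption \ref{ass} hold with $\Gamma=\{0\}$. Then

a) for every $k\in\C$, the range of $L_k$ is closed and its codimension equals $\dim\ker L_k<\infty$;

b) $\dim\ker L_k$ has a constant value $m$ outside a discrete set and is larger on that set.

In particular, if $\ker L_k=0$ for one $k$, then the transmission eigenvalues form a discrete set and $L_k$ is bijective outside it.
\end{theorem}

\textbf{Proof.} a) Fix $k\in\C$. Estimate (\ref{est}) at $0$ gives $\|U\|_1\le C_k(\|T_kU\|_{-1}+\|U\|)$. Since $X\subset L^2$ is compact, every bounded sequence $U_j$ for which $T_kU_j$ converges has a convergent subsequence. Thus $N_k=\ker T_k$ is finite-dimensional and $T_k$ has closed range. By the symmetry of $E_k$, the annihilator of this range in $X$ is $N_k$. So the range consists of all functionals that vanish on $N_k$.

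Green's formula and Lemma \ref{reg} show that, for $F,G\in L^2(\cO)$, the problem $L_kU=(F,G,0,0)$ is equivalent to
\[
U\in X,\qquad E_k(U,V)=\int_\cO(G\psi-F\varphi)\,dx\quad\text{for all }V=(\varphi,\psi)\in X .
\]
Hence $\ker L_k=N_k$, and the problem is solvable exactly when the right side vanishes for $V\in N_k$. These are $\dim N_k$ independent continuous conditions on $(F,G)$. General data $(F,G,f,g)$ reduce to this case by subtracting $L_k(w,0)$, where $w\in H^2(\cO)$ has Cauchy data $(f,g)$ and depends on them linearly and continuously. This proves a).

b) This is the usual argument for analytic Fredholm families. Given $k_0$, split $X=N_{k_0}\oplus X_1$ and $X'=Y\oplus T_{k_0}X$. For $k$ near $k_0$, the block of $T_k$ from $X_1$ to $T_{k_0}X$ is invertible. Eliminating it leaves a finite matrix, analytic in $k$, whose kernel has dimension $\dim N_k$. Its rank is constant in a punctured neighborhood of $k_0$ and is no larger at $k_0$. Since $\C$ is connected, b) follows. \qed

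\medskip
We next recover Theorem 2.7 of \cite{LV}. It is not needed for the main theorem.

\begin{theorem}\label{generic}
Let $A$ be real and elliptic, and let Assumption \ref{ass} hold with $\Gamma=\{0\}$. There is a finite set $Q\subset\C$ such that, for $\theta\notin Q$, the problem with refraction index $\theta n$ has a discrete set of eigenvalues, outside which its operator is bijective.
\end{theorem}

\textbf{Proof.} Let $T(z_1,z_2)$ be the operator obtained from $T_k$ by replacing $k^2$ with $z_1$ in the first integral of $E_k$ and with $z_2$ in the second. Call $(z_1,z_2)$ singular if this operator has a nonzero kernel. By the proof of Theorem \ref{fred}, a complex line that contains a nonsingular point contains only a discrete set of singular ones. The point $(i,0)$ is nonsingular. Indeed, testing $T(i,0)U=0$ with $\overline U$ and taking the imaginary part gives $u=0$. Then $v\in H^1_0$ and $\int A\nabla v\cdot\nabla\overline v\,dx=0$, so $v=0$ because $A$ is definite.

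Let $Q$ be the set of $\theta$ for which the whole line $\{(z,\theta z)\}$ is singular. For $\theta\in Q$, the points $(i,i\theta)$ and, if $\theta\ne-1$, $(i,i\theta)/(1+\theta)$ are singular. The former lie on the line $z_1=i$, so $Q$ is discrete. The latter lie on the line $z_1+z_2=i$ and tend to $(0,i)$ as $\theta\to\infty$, so $Q$ is bounded. Thus $Q$ is finite. For $\theta\notin Q$, apply Theorem \ref{fred} with $\theta n$ in place of $n$. \qed

\medskip
We come to the main result, which is Theorem 2.8 of \cite{LV}. Its hypotheses involve a ray $l\subset\C$ starting at $0$ and a constant $\delta>0$.

\medskip
\textit{Condition I.} For all $x\in\overline\cO$, $\sigma\in\R^d$ and $k\in l$,
\[
|\sigma\cdot A(x)\sigma-k^2n(x)|\ge\delta(|\sigma|^2+|k|^2).
\]

\textit{Condition II.} For all $x^0\in\partial\cO$, $\tau\in\R^{d-1}$ and $k\in l$,
\[
\big|D(x^0,\tau)-|\tau|^2-(an(x^0)-1)k^2\big|\ge\delta(|\tau|^2+|k|^2).
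\]

\begin{theorem}\label{main}
Under Conditions I and II, the set of transmission eigenvalues is discrete, and $L_k$ is bijective for every $k$ outside this set.
\end{theorem}

\textbf{Proof.} Both conditions survive a small rotation of $l$, so we may suppose that $l$ is not contained in the real axis. We check Assumption \ref{ass} with $\Gamma=l$. By Condition I, $a\neq0$, and the polynomials (\ref{sym}) have no real roots on the connected set $(\R^{d-1}\times l)\setminus\{(0,0)\}$. At $\tau=0$ the two roots of each polynomial are opposite. This gives (i). By (\ref{viet}), the left side of Condition II is $|\Lambda^2-\mu^2|$, which gives (ii).

If $k\in l$ and $L_kU=0$, then $T_kU=0$, and (\ref{est}) yields
\[
|k|\,\|U\|\le\|U\|_{1,k}\le C\|U\| .
\]
Thus $U=0$ when $|k|>C$. Since $0\in l$, Theorem \ref{fred} applies and gives the result. \qed

\begin{corollary}
Let $A$ and $n$ be real, with $A$ elliptic and $n\ne0$ on $\overline\cO$. Suppose that $an(x^0)\neq1$ and $D(x^0,\tau)\ne1$ for all $x^0\in\partial\cO$ and $|\tau|=1$. Then the conclusion of Theorem \ref{main} holds.
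\end{corollary}

\textbf{Proof.} Take $l=e^{i\pi/4}[0,\infty)$, so that $k^2$ is imaginary. Separating real and imaginary parts shows that the left sides in Conditions I and II vanish only at $(\sigma,k)=0$ and $(\tau,k)=0$, respectively. Homogeneity and compactness provide $\delta$. \qed

\medskip
\textbf{Remark.} The proof of Theorem \ref{main} needs only $\Lambda\ne\mu$, whereas Condition II also excludes $\Lambda=-\mu$. The conclusion therefore holds whenever Assumption \ref{ass} is satisfied on some ray.

\end{document}
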